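\documentclass[reprint,pre,aps,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\mathrm{T}}

\begin{document}

\title{Fluctuation-Response Relations for Partially Observed Systems: The Dynamic Conjugate as a Complete Test of Markovianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-stationary Markovian systems obey a fluctuation-response relation (FRR) built on a two-time, or dynamic, conjugate variable. We remove the Markov assumption and prove the converse. For Langevin and jump dynamics coupled to arbitrary hidden variables, the relation acquires one exact additional term. For a short force pulse this term has a definite sign and measures the part of the drift that the recorded variables leave undetermined. Consequently, the validity of the FRR for a finite list of forces implies that the recorded variables obey a closed equation of motion. For one overdamped coordinate with additive noise, a single scalar relation is necessary and sufficient for Markovianity under forcing, and its violation bounds the relative entropy to Markovian dynamics. For stationary Gaussian processes the converse holds for any linear coupling with invertible susceptibility. The test detects memory that is missed by the static FRR and by all passive measurements.
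\end{abstract}

\maketitle

\section{Introduction}

A fluctuation-response relation (FRR) predicts the reaction of a system to a force from correlations measured with the force off \cite{Kubo}. Away from equilibrium, the usual relations \cite{Prost,Seifert,Verley} presuppose that the recorded variables are Markovian. This has suggested using them to settle the question of Onsager and Machlup \cite{OMa}, whether enough variables have been recorded \cite{Villamaina,Willareth,Engbring,Podhaisky,Goerlich}. The resulting tests are one-sided. A violation proves that there is memory, but a system that passes may still have memory of any strength.

Sokolov \cite{Sokolov} recently obtained an FRR for non-stationary Markov processes. Its conjugate variable, the \textit{dynamic conjugate}, is the logarithmic derivative of the transition probability density function (PDF) with respect to the force. Other recent finite-time identities also assume Markovian dynamics \cite{Aslyamov,Vu}, or resolve the response according to the whole observed history \cite{Zheng}. To our knowledge, none of these relations has been shown to imply Markovianity.

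In the present work we show that the relation of Ref.~\cite{Sokolov} does. We first extend it to systems with arbitrary hidden variables, where it contains an exact memory term. A sum rule for this term then gives the converse: the FRR can hold only if the equation of motion for the recorded variables is closed. The result is also quantitative. For additive noise, the short-time violation of a few linear relations bounds the non-Markovianity of the whole path distribution, as well as the violation of the FRR at finite times and finite forces.

Section~\ref{sec:Prelim} fixes the setting, and Sec.~\ref{sec:Static} recalls why the static conjugate cannot give such a result. The main statements are derived in Sec.~\ref{sec:Main}. The examples of Sec.~\ref{sec:Examples} check them against exact solutions and show why the assumptions are needed.

\section{Preliminaries \label{sec:Prelim}}

\subsection{Problem setting}

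A system is prepared at time $0$ in an arbitrary ensemble, and some of its variables, $\bx_t$, are recorded over a finite time. We write $\cF_t$ for everything that has happened up to time $t$, whether recorded or not (a filtration on a standard probability space). A process is \textit{adapted} if its value at $t$ is determined by $\cF_t$; the usual measurability conditions of stochastic calculus are understood. The unrecorded part may be infinite-dimensional, aging or driven, and it may be influenced by $\bx$. Brackets denote means without the force, and $\|X\|=\langle X^2\rangle^{1/2}$.

We treat three classes of dynamics. In the first two, $\bx\in\mathbb{R}^n$, $\langle|\bx_0|^2\rangle<\infty$, and $\mathbf{W}$ is an $m$-component Wiener process with respect to $\cF_t$.

\textit{Class 1: additive noise.} Here
\begin{equation}
d\bx=\mathbf{f}(\bx,t)\,dt+\sigma\,(\mathbf{h}_t\,dt+d\mathbf{W}),
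\label{eq:Class1}
\end{equation}
with a constant $n\times m$ matrix $\sigma$ of rank $m$. The function $\mathbf{f}$ is Lipschitz in $\bx$ uniformly in $t$, and $\mathbf{f}(0,t)$ is bounded. The term $\mathbf{h}_t$ is any adapted process with $\int\langle|\mathbf{h}_t|^2\rangle dt<\infty$. It contains hidden, delayed and non-Lipschitz forces. Underdamped motion with recorded velocities corresponds to $m<n$. We put $\mathbf{b}_t=\mathbf{f}+\sigma\mathbf{h}_t$ and $D=\sigma\sigma^\tr/2$.

\textit{Class 2: multiplicative noise.} Here $d\bx=\mathbf{b}_tdt+\sigma_td\mathbf{W}$ in the It\^o sense, with adapted coefficients. The eigenvalues of $D_t=\sigma_t\sigma_t^\tr/2$ lie between constants $D_->0$ and $D_+$, and
\begin{equation}
\langle|\mathbf{b}_t|^2\rangle\le K^2,\qquad
\langle|\sigma_t-\sigma_r|^2\rangle\le K^2|t-r|^{2\alpha}
\label{eq:Holder}
\end{equation}
for some $K$ and $0<\alpha\le1/2$. This class allows for hidden diffusivities and nonlinear reaction coordinates.

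\textit{Class 3: jumps.} Here $\bx$ takes finitely many values and jumps to the state $j$ at a bounded adapted rate $w_t(j)$.

We call the equation of motion \textit{closed} if its coefficients ($\mathbf{b}_t$ and $D_t$, or $w_t$) are functions of $\bx_t$ and $t$ only, with probability one for almost all $t$.

A function $A(\bx)$ is \textit{regular} if it has bounded continuous first and second derivatives. In class 3 every function is regular. By It\^o's formula,
\begin{equation}
A(\bx_t)-A(\bx_r)=\int_r^t a_{r'}\,dr'+M^A_t-M^A_r ,
\label{eq:Ito}
\end{equation}
where $M^A$ is a square-integrable martingale. The drift of $A$ is $a_t=\mathbf{b}_t\cdot\nabla A+\sum_{ij}D_{ij}\partial_i\partial_jA$ for diffusions and $a_t=\sum_jw_t(j)[A(j)-A(\bx_t)]$ for jumps. The drift of a regular observable $\cO$ is denoted by $o_t$.

For random variables $X,X'$ and data $\mathbf{z}$ we define the \textit{residual covariance}
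\begin{equation}
\cR(X,X'|\mathbf{z})=\big\langle(X-\langle X|\mathbf{z}\rangle)(X'-\langle X'|\mathbf{z}\rangle)\big\rangle .
\end{equation}
It is bilinear and bounded in modulus by $\|X\|\,\|X'\|$. The residual variance $\cR(X|\mathbf{z})\equiv\cR(X,X|\mathbf{z})$ equals $\min_g\|X-g(\mathbf{z})\|^2$. It cannot increase when data are added, and it vanishes exactly when $X$ is a function of $\mathbf{z}$.

\subsection{Linear response}

The force $F$ couples to a regular function $A(\bx)$ in the way a potential $-FA$ does. For diffusions, the increment $d\mathbf{W}$ is replaced by $d\mathbf{W}+\frac12\beta F\sigma^\tr\nabla A\,dt$ wherever it occurs, which adds the drift $\beta FD\nabla A$. If the hidden variables are driven by $\bx$ and by their own independent noises, this just means adding the force to the equation for $\bx$. For jumps, $w_t(j)$ is multiplied by $e^{\beta F[A(j)-A(\bx_t)]/2}$. The constant $\beta>0$ is $1/k_BT$ for thermal noise, and otherwise only fixes the unit of force.

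In the $F_-$ setup of Ref.~\cite{Sokolov} the force acts during a window $[t_0,t']$, and an observable is measured at $t>t'$. We put $s=t'-t_0$ and $u=t-t'$. By Girsanov's theorem, which we may take as the precise definition of the forced dynamics, a mean under forcing is $\langle\,\cdot\;Z_F\rangle$. The weight $Z_F$ is determined by $\cF_{t'}$ and satisfies $\langle Z_F|\cF_{t_0}\rangle=1$. With $\Delta A=A(\bx_{t'})-A(\bx_{t_0})$ and
\begin{equation}
S=\frac\beta2\left(M^A_{t'}-M^A_{t_0}\right)=\frac\beta2\left(\Delta A-\int_{t_0}^{t'}a_r\,dr\right),
\label{eq:Score}
\end{equation}
it is given for diffusions by
\[
\ln Z_F=FS-\frac{\beta^2F^2}{4}\int_{t_0}^{t'}\nabla A\cdot D\nabla A\,dr ,
\]
and for jumps by
\[
\ln Z_F=\frac{\beta F}{2}\Delta A-\int_{t_0}^{t'}\!\sum_jw_r(j)\left[e^{\frac{\beta F}{2}[A(j)-A(\bx_r)]}-1\right]dr .
\]
Both integrands are bounded, so $Z_F=1+FS+O(F^2)$ in mean square.

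The ratio of the forced to the free PDF of the pair $(\bx_{t_0},\bx_{t'})$ is $\langle Z_F|\bx_{t_0},\bx_{t'}\rangle$. Since the force does not change the distribution of $\bx_{t_0}$, this is also the ratio of the two transition PDFs, written $1+\widetilde{\cY}$ in Ref.~\cite{Sokolov}. The dynamic conjugate is therefore
\begin{equation}
\cY=\partial_F\ln p(\bx_{t'},t'|\bx_{t_0},t_0;F)\big|_{F=0}=\langle S|\bx_{t_0},\bx_{t'}\rangle .
\label{eq:Y}
\end{equation}
No Markov property is needed to define it. Our object of study is the violation
\begin{equation}
V_{\cO A}(t_0,s,u)=\partial_F\langle\cO(t)|F_-\rangle\big|_{F=0}-\langle\cO(\bx_t)\,\cY\rangle ,
\label{eq:V}
\end{equation}
where the last mean is taken over the actual three-time PDF of the free process. Every ingredient of Eq.~(\ref{eq:V}) is measurable from records of $\bx$. The $F_-$ relation of Ref.~\cite{Sokolov} states that $V=0$ for Markovian dynamics.

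\subsection{An additional note}

We allow the window to open at any $t_0\ge0$. The ensemble reached by free evolution then plays the role of the prepared one.

By \textit{Markovian under forcing} we mean the hypothesis used in Ref.~\cite{Sokolov}. For each $A$ and each piecewise constant protocol $F(t)$, the process $\bx_t$ is Markovian, and its transition probabilities between two times depend only on the forcing between these times. This is more than Markovianity of the free record, as Example 2 will show.

\section{A reference case: the static conjugate \label{sec:Static}}

Consider a system in thermal equilibrium with hidden variables $\mathbf{y}$, and add the potential $-FA(\bx)$. The stationary PDF changes by the factor
\[
\frac{p(\bx,\mathbf{y}|F)}{p(\bx,\mathbf{y}|0)}=\frac{e^{\beta FA(\bx)}}{\langle e^{\beta FA}\rangle}\equiv1+\widetilde{Y}(\bx).
\]
This factor does not involve $\mathbf{y}$, so it also equals the ratio of the observed PDFs. If the force is removed at $t'$, then
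\begin{equation}
\langle\cO(t)|F_-\rangle-\langle\cO\rangle=\langle\cO(\bx_t)\,\widetilde{Y}(\bx_{t'})\rangle
\label{eq:Static}
\end{equation}
for all $\cO$ and all $F$. Equation~(\ref{eq:Static}) is the relation tested in Refs.~\cite{Engbring,Podhaisky}, and its linearization is the one tested in Ref.~\cite{Willareth}. All equilibrium systems with this coupling pass both tests, whatever their memory.

\section{FRRs beyond Markovianity \label{sec:Main}}

Equations~(\ref{eq:Y}) and (\ref{eq:V}) give $V_{\cO A}=\langle\cO(\bx_t)(S-\cY)\rangle$. The term $\Delta A$ in Eq.~(\ref{eq:Score}) is a function of the two readings $\bx_{t_0},\bx_{t'}$, and so it cancels in the difference:
\[
S-\cY=-\frac\beta2\big(I-\langle I|\bx_{t_0},\bx_{t'}\rangle\big),\qquad I=\int_{t_0}^{t'}a_r\,dr .
\]
For regular $\cO$ we now use Eq.~(\ref{eq:Ito}) to write
\[
\cO(\bx_t)=\cO(\bx_{t'})+\int_{t'}^to_r\,dr+M^\cO_t-M^\cO_{t'} .
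\]
The first term does not contribute, because $S-\cY$ is orthogonal to all functions of the two readings. The martingale increment does not contribute, because $S-\cY$ is determined by $\cF_{t'}$. We are left with
\begin{align}
&\partial_F\langle\cO(t)|F_-\rangle\big|_{F=0}=\langle\cO(\bx_t)\,\cY\rangle\nonumber\\
&\qquad-\frac\beta2\,\cR\left(\int_{t'}^to_r\,dr,\int_{t_0}^{t'}a_r\,dr\;\Big|\;\bx_{t_0},\bx_{t'}\right).
\label{eq:Exact}
\end{align}
This is the exact FRR in the presence of hidden variables, valid at all times and for any preparation. The memory term correlates the drifts before and after $t'$, once their dependence on the two readings has been removed.

The $F_+$ relation of Ref.~\cite{Sokolov} needs no correction and gives no test. There the observable is measured at the end of the window, so $\langle\cO S\rangle=\langle\cO\cY\rangle$ for any process.

\subsection{Short windows: a sum rule}

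Take $u=s\to0$. By the Lebesgue differentiation theorem for the $L^2$-valued function $r\mapsto a_r$,
\[
\frac1s\int_{t_0}^{t_0+2s}\|a_r-a_{t_0}\|\,dr\to0
\]
for almost all $t_0$, and likewise for $o_r$. At such $t_0$, each integral in Eq.~(\ref{eq:Exact}) divided by $s$ converges in mean square to the drift at $t_0$. Hence
\begin{equation}
-\frac{2V_{\cO A}(t_0,s,s)}{\beta s^2}-\cR(o_{t_0},a_{t_0}|\bx_{t_0},\bx_{t_0+s})\to0 .
\label{eq:Short}
\end{equation}

It remains to find how much the second reading can reveal about the hidden state at $t_0$. In all three classes the noise masks this state in the following sense. There are a constant $0<c\le1$, numbers $\epsilon_s\to0$, and probability distributions $\nu_s(d\bx'|\bx_{t_0})$ that depend on the past only through $\bx_{t_0}$, such that
\begin{equation}
\langle\phi(\bx_{t_0+s})\rangle\ge c\left\langle\int\phi(\bx')\,\nu_s(d\bx'|\bx_{t_0})\right\rangle-\epsilon_s\sup\phi .
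\label{eq:Overlap}
\end{equation}
Here $\phi\ge0$ is any bounded function, and it may also depend on $\cF_{t_0}$. Equation~(\ref{eq:Overlap}) is proved in Appendix~\ref{app:Overlap}. We have $c=1$ in classes 1 and 3, and also in class 2 if $D_t$ is a function of $\bx_t$ and $t$. For a hidden diffusivity, $c=(D_-/D_+)^{n/2}$.

Let $X$ be determined by $\cF_{t_0}$, with $|X|\le B$. Let $g(\bx_{t_0},\bx_{t_0+s})$ be its conditional mean given the two readings, chosen with $|g|\le B$. Apply Eq.~(\ref{eq:Overlap}) to $\phi(\bx')=[X-g(\bx_{t_0},\bx')]^2$. By Jensen's inequality, $\int\phi\,d\nu_s\ge(X-\int g\,d\nu_s)^2$, and $\int g\,d\nu_s$ is a function of $\bx_{t_0}$ alone. Therefore
\begin{align}
c\,\cR(X|\bx_{t_0})-4B^2\epsilon_s&\le\cR(X|\bx_{t_0},\bx_{t_0+s})\nonumber\\
&\le\cR(X|\bx_{t_0}).
\label{eq:Sandwich}
\end{align}
Replacing $X$ by $X'$ changes $\cR^{1/2}$ by at most $\|X-X'\|$, uniformly in $s$. By truncation, the $s\to0$ limit of these bounds thus extends to every square-integrable $X$.

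Taking $X=a_{t_0}$ and $\cO=A$, we obtain for almost all $t_0$
\begin{align}
c\,\cR(a_{t_0}|\bx_{t_0})&\le\liminf_{s\to0}\frac{-2V_{AA}(t_0,s,s)}{\beta s^2}\nonumber\\
&\le\limsup_{s\to0}\frac{-2V_{AA}(t_0,s,s)}{\beta s^2}\le\cR(a_{t_0}|\bx_{t_0}).
\label{eq:Bounds}
\end{align}
For $c=1$, polarization of Eq.~(\ref{eq:Sandwich}) gives the sum rule
\begin{equation}
\lim_{s\to0}\frac{V_{\cO A}(t_0,s,s)}{s^2}=-\frac\beta2\,\cR(o_{t_0},a_{t_0}|\bx_{t_0}).
\label{eq:Sum}
\end{equation}
Whenever the drift of $A$ is not fixed by $\bx$, the FRR overestimates the short-time response of $A$ to its own force. Different hidden variables cannot cancel each other's effect.

\subsection{The converse}

We choose a finite list of coupling functions, called \textit{probes}:
\begin{itemize}
\item in class 1, the $m$ components $A_j$ of $\sigma^+\bx$, where $\sigma^+=(\sigma^\tr\sigma)^{-1}\sigma^\tr$;
\item in class 2, the functions $\theta_i=\arctan x_i$ and their products $\theta_i\theta_j$;
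\item in class 3, the indicator functions of the states.
\end{itemize}
The main result of this work is the following.

\medskip
\noindent\textbf{Theorem.} \textit{In classes 1 and 3, the following statements are equivalent.}
\begin{itemize}
\item[(a)] \textit{The equation of motion for $\bx$ is closed.}
\item[(b)] \textit{The process $\bx_t$ is Markovian under forcing.}
\item[(c)] \textit{$V_{\cO A}(t_0,s,u)=0$ for all square-integrable $\cO$, all regular $A$, and all times.}
\item[(d)] \textit{For each probe $A$ and almost all $t_0$, $\liminf_{s\to0}|V_{AA}(t_0,s,s)|/s^2=0$.}
\end{itemize}
\textit{In class 2, (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a). Moreover, (a)$\Rightarrow$(b) holds if the closed equation has at most one solution in law for each initial point and time.}
\medskip

The last condition is met, for example, if $D(\bx,t)$ is continuous and $\mathbf{b}(\bx,t)$ is locally bounded \cite{SV}.

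The step (a)$\Rightarrow$(b) is given in Appendix~\ref{app:Markov}. The step (b)$\Rightarrow$(c) is the result of Ref.~\cite{Sokolov}. In our notation, put $\Phi(\bx_{t'})=\langle\cO(\bx_t)|\bx_{t'}\rangle$. Under (b) the forced mean of $\cO$ is $\langle\Phi Z_F\rangle$, and its derivative is $\langle\Phi S\rangle=\langle\Phi\cY\rangle=\langle\cO\cY\rangle$. The step (c)$\Rightarrow$(d) is immediate.

Now assume (d). By Eq.~(\ref{eq:Bounds}), the drift of every probe is a function of $\bx_t$ for almost all $t$. In class 1 these drifts are the components of $\sigma^+\mathbf{f}+\mathbf{h}_t$, so $\mathbf{h}_t$ is such a function. In class 3, the drift of the indicator of $j$ is $w_t(j)$ whenever $\bx_t\neq j$. In class 2, writing $a[A]$ for the drift of $A$, we have
\begin{align*}
a[\theta_i\theta_j]-\theta_i\,a[\theta_j]-\theta_j\,a[\theta_i]&=2D_{ij}\theta_i'\theta_j',\\
a[\theta_i]&=b_i\theta_i'+D_{ii}\theta_i''.
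\end{align*}
Since $\theta_i'>0$, these identities determine first $D_t$ and then $\mathbf{b}_t$ as functions of $\bx_t$. This proves (a) and completes the proof.

For one overdamped coordinate with additive noise, the list consists of a single probe. The response of the mean position to a uniform force then decides the question.

For steady states of finite models, short windows are not needed either. Let $\bx$ be a function of an irreducible finite Markov chain, or a set of coordinates of a stable linear Langevin system with nondegenerate noise on these coordinates. Suppose that the equation for $\bx$ is not closed. Then $\cR(a|\bx)$ is a nonzero, nonnegative quadratic form on the linear span of the probes, and it vanishes only on a proper subspace. For any $A$ outside this subspace, $V_{AA}(t_0,s,s)<0$ at small $s$. This function is real analytic in $s>0$ (Appendix~\ref{app:Analytic}), so its zeros are isolated. \textit{One force and one finite window, both drawn at random from distributions with densities, therefore give $V\ne0$ with probability one.}

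\subsection{The distance from Markovian dynamics \label{sec:Distance}}

In class 1 the size of the violation has a direct meaning. Summing Eq.~(\ref{eq:Sum}) over the probes, we define
\begin{align}
\dot\Sigma(t_0)&\equiv-\lim_{s\to0}\frac{1}{\beta s^2}\sum_{j=1}^mV_{A_jA_j}(t_0,s,s)\nonumber\\
&=\frac12\sum_{j=1}^m\cR(h_{j,t_0}|\bx_{t_0}),
\label{eq:Rate}
\end{align}
and $\Sigma(t_1,t_2)=\int_{t_1}^{t_2}\dot\Sigma\,dt$. For a single coordinate with mobility $\mu=\beta D$, this reads $\dot\Sigma=-\lim V_{xx}/(2\mu s^2)$.

Let $P$ be the distribution of the recorded path on $[t_1,t_2]$, conditional on the entire past $\cF_{t_1}$. Let $Q^{\mathbf{g}}$ be the path distribution of the Markov model in which $\mathbf{h}_t$ is replaced by a bounded Lipschitz function $\mathbf{g}(\bx,t)$, started from $\bx_{t_1}$. Appendix~\ref{app:Entropy} shows that their relative entropy $H$ obeys
\begin{equation}
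\langle H(P\|Q^{\mathbf{g}})\rangle\le\frac12\int_{t_1}^{t_2}\langle|\mathbf{h}_r-\mathbf{g}(\bx_r,r)|^2\rangle\,dr .
\label{eq:KL}
\end{equation}
Bounded Lipschitz functions are dense among the square-integrable functions of $(\bx_r,r)$. The infimum of the right-hand side is thus $\Sigma$, and
\begin{equation}
\inf_{\mathbf{g}}\,\langle H(P\|Q^{\mathbf{g}})\rangle\le\Sigma(t_1,t_2).
\label{eq:Distance}
\end{equation}
In particular, the conditional mutual information between the past and the future path, given $\bx_{t_1}$, is at most $\Sigma$. Equation~(\ref{eq:Distance}) is an equality when $\mathbf{h}_t$ is a functional of the recorded history, as in delay equations, so the constant cannot be improved.

The same quantity controls the nonlinear FRR. Let the values of $\cO$ lie in an interval of length $L$, and let the force in the window have any strength. The variable $R=Z_F-1-\widetilde{\cY}$ is determined by $\cF_{t'}$ and is orthogonal to functions of $\bx_{t'}$. With $t_1=t'$ and $t_2=t$, we may therefore write
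\[
\langle\cO R\rangle=\left\langle R\int\cO\,(dP-dQ^{\mathbf{g}})\right\rangle .
\]
Pinsker's inequality bounds the modulus of the integral by $L\sqrt{H/2}$. The Cauchy--Schwarz inequality, Eq.~(\ref{eq:Distance}), and $\|R\|^2\le\langle Z_F^2\rangle-1$ then give
\begin{align}
&\left|\langle\cO(t)|F_-\rangle-\langle\cO(t)|0\rangle-\langle\cO(\bx_t)\widetilde{\cY}\rangle\right|^2\nonumber\\
&\qquad\le\tfrac12L^2\,\Sigma(t',t)\left(\langle Z_F^2\rangle-1\right).
\label{eq:All}
\end{align}
For a probe, $\langle Z_F^2\rangle=e^{\beta^2F^2s/4}$. Thus $m$ linear short-time relations control the FRR for all bounded observables, at finite times and beyond linear response.

\subsection{Gaussian processes with arbitrary coupling \label{sec:Gauss}}

For stationary Gaussian processes a different argument applies. It permits fractional noise, smooth paths, and forces that act on the hidden variables as well.

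Let $\bx_t$ be centered, with a continuous correlation matrix $C_t=\langle\bx_{r+t}\bx_r^\tr\rangle$ normalized to $C_0=1$. Assume that $C_t\to0$ as $t\to\infty$, and that $1-C_sC_s^\tr$ is positive definite for $s>0$. Let an $n$-component force shift the path linearly, causally and deterministically, a step $\mathbf{F}$ at time zero producing the shift $G_t\mathbf{F}$, with $G_0=0$. We require only that $G_t$ tend to an invertible susceptibility $G_\infty$.

The transition PDF is Gaussian, with mean $C_s\bx_{t_0}+G_s\mathbf{F}$ and covariance $1-C_sC_s^\tr$. Hence
\[
\cY=G_s^\tr(1-C_sC_s^\tr)^{-1}(\bx_{t'}-C_s\bx_{t_0}),
\]
and the matrix of violations for $\cO=\bx$ is
\begin{equation}
V=G_{s+u}-G_u-(C_u-C_{s+u}C_s^\tr)(1-C_sC_s^\tr)^{-1}G_s .
\label{eq:VGauss}
\end{equation}
Suppose that $V=0$ for all $s,u>0$. The limit $s\to\infty$ gives the static FRR, $G_u=(1-C_u)G_\infty$. We insert this into Eq.~(\ref{eq:VGauss}) and use
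\[
1-C_s^\tr(1-C_sC_s^\tr)^{-1}(1-C_s)=(1-C_s^\tr C_s)^{-1}(1-C_s^\tr)
\]
to obtain
\begin{equation}
V=-(C_{s+u}-C_uC_s)(1-C_s^\tr C_s)^{-1}(1-C_s^\tr)G_\infty .
\label{eq:VCK}
\end{equation}
The operator norm of $C_s$ is below one, so the last three factors are invertible. It follows that $C_{s+u}=C_uC_s$, and therefore $C_t=e^{-\Gamma t}$ for some matrix $\Gamma$. A Gaussian process with this correlation is an Ornstein-Uhlenbeck process \cite{Doob}. Furthermore, $G_t=(1-e^{-\Gamma t})G_\infty$ is its response to the added drift $\Gamma G_\infty\mathbf{F}$.

\textit{In this class too, the FRR holds if and only if the process is Markovian under forcing.} Equation~(\ref{eq:VCK}) applies whenever the static FRR holds, and it expresses the violation through the Chapman--Kolmogorov defect.

\subsection{Relation to previous results}

Response formulas based on Eq.~(\ref{eq:Score}) are well established \cite{CKP,BMW,Vu}, and Eq.~(\ref{eq:Y}) is the usual rule for the score of incomplete data \cite{Louis}. For the static conjugate, Ref.~\cite{Casamayor} discusses the error caused by partial observation and bounds it by a product, similar in form to Eq.~(\ref{eq:All}). Such a bound allows the error to vanish despite memory, as it does in Sec.~\ref{sec:Static}. What the dynamic conjugate adds is the cancellation of $\Delta A$. Both arguments of $\cR$ in Eq.~(\ref{eq:Exact}) then become drifts, which produces the definite sign and the lower bound.

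The Harada--Sasa relation \cite{Harada} also extracts a force average from response and correlation functions. It measures dissipation and vanishes in equilibrium, whereas Eq.~(\ref{eq:Sum}) need not vanish there. Zheng and Lu \cite{Zheng} introduce a nonnegative gap for jump processes, based on responses conditioned on the history. They note that a zero gap for a given observable and perturbation family does not imply Markovianity.

Closure is the property known for Markov chains as lumpability \cite{Kemeny}. That a function of a Markov process can be Markovian without it is shown in Ref.~\cite{Rogers}. The last expression in Eq.~(\ref{eq:Rate}) is the familiar cost of replacing a drift by its conditional mean \cite{Legoll,Katsoulakis}. These works require the hidden dynamics to be known. Here both closure and its cost are obtained from the recorded variables alone.

\section{Simple examples \label{sec:Examples}}

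Below, $\xi$ and $\xi'$ are independent standard white noises.

\subsection{Example 1. A trapped particle in a viscoelastic medium}

Consider a particle bound to a hidden partner in equilibrium,
\begin{align*}
\dot x&=\mu[-kx+\kappa(y-x)+F]+\sqrt{2\mu k_BT}\,\xi,\\
\dot y&=\mu'\kappa(x-y)+\sqrt{2\mu'k_BT}\,\xi'.
\end{align*}
The static FRR holds exactly. The extension $y-x$ is independent of $x$ and has variance $k_BT/\kappa$. Thus $\cR(a|x)=\mu^2\kappa k_BT$, and Eq.~(\ref{eq:Sum}) predicts $V_{xx}\simeq-\mu^2\kappa s^2/2$. The violation measures the hidden spring constant.

To check this, write $C_t=q_1e^{-\lambda_1t}+q_2e^{-\lambda_2t}$, with positive weights and $q_1+q_2=1$. Equation~(\ref{eq:VCK}) gives
\[
V_{xx}=-\frac{q_1q_2\,(e^{-\lambda_1s}-e^{-\lambda_2s})(e^{-\lambda_1u}-e^{-\lambda_2u})}{k\,(1+C_s)},
\]
which is negative for all $s,u>0$. We have $C'_0=-\mu k$ and $C''_0=\mu^2k(k+\kappa)$, so $q_1q_2(\lambda_1-\lambda_2)^2=\mu^2k\kappa$. The short-time limit agrees with the sum rule.

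\subsection{Example 2. A hidden force that leaves no passive trace}

Take a trapped particle driven by colored noise, the type of system studied in Ref.~\cite{Goerlich}, with a particular noise strength:
\begin{align*}
\dot x&=-\lambda_1x+y+\mu F+\sqrt{2D}\,\xi,\\
\dot y&=-\lambda_2y+\sqrt{2D(\lambda_1^2-\lambda_2^2)}\,\xi',
\end{align*}
where $\lambda_1>\lambda_2>0$ and $\mu=\beta D$. The stationary spectrum of $x$ is
\[
\frac{2D}{\omega^2+\lambda_1^2}\left(1+\frac{\lambda_1^2-\lambda_2^2}{\omega^2+\lambda_2^2}\right)=\frac{2D}{\omega^2+\lambda_2^2}.
\]
The free record is exactly an Ornstein-Uhlenbeck process, and no passive test can reveal $y$. However, $G_t=\mu(1-e^{-\lambda_1t})/\lambda_1$, and Eq.~(\ref{eq:VGauss}) gives
\[
V_{xx}=G_s\left(e^{-\lambda_1u}-e^{-\lambda_2u}\right)\simeq-\mu(\lambda_1-\lambda_2)\,su .
\]
The stationary moments are $\langle x^2\rangle=D/\lambda_2$, $\langle xy\rangle=D(\lambda_1-\lambda_2)/\lambda_2$ and $\langle y^2\rangle=D(\lambda_1^2-\lambda_2^2)/\lambda_2$. They yield $\cR(y|x)=2D(\lambda_1-\lambda_2)$, again in agreement with Eq.~(\ref{eq:Sum}).

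\subsection{Example 3. Memory beyond any fixed order}

It may seem surprising that a three-time measurement can certify a property of all multi-time PDFs. Without the force this is impossible, as the weak Brownian motions of F\"ollmer, Wu and Yor \cite{FWY} show. We use a simple construction of that type.

Fix $N\ge3$. For $k=1,\dots,N+1$, let $\psi_k$ be the sign of $x_{k-1/2}-(x_{k-1}+x_k)/2$. Reweight the Wiener measure on $[0,N+1]$ by $\rho=1+\frac12\prod_k\psi_k$. Any $N$ observation times miss one of the open intervals $(k-1,k)$. Under the Wiener measure, the corresponding $\psi_k$ has zero mean and is independent of the path outside this interval. All $N$-time PDFs are therefore Brownian. Yet the process is not Markovian, since $\langle\psi_{N+1}|x_N\rangle=0$ while $\langle\psi_1\cdots\psi_{N+1}\rangle=1/2$.

The weight $\rho$ is bounded, so the process obeys $dx=h_tdt+dW$ with a history-dependent drift of finite mean-square integral \cite{LS}. It belongs to class 1. By the Theorem, adding a force to this equation produces a violation of the FRR.

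Suppose instead that the force merely shifts the finished path, $x_t\to x_t+\mu\int_0^tF\,dr$. All three-time PDFs are then those of biased Brownian motion, and the FRR holds. Outside the Gaussian case, some assumption on how the force acts is thus unavoidable.

\subsection{Example 4. The role of the other assumptions}

\textit{No prescribed window length works for all systems.} Let $dx=\cos(2\pi t/s_0+\varphi)\,dt+dW$, with a hidden uniform phase $\varphi$, and take $A=x$. If $s$ is a multiple of $s_0$, the integral of the drift over the window vanishes. Then $S=\cY$ and $V=0$, although the equation is not closed.

\textit{Class 2 needs nonlinear probes.} Let $dx=\sqrt{2D_t}\,dW$, with a hidden diffusivity. For $A=x$ the drift vanishes, and $V=0$ at all times.

\textit{The hidden state must be masked by noise.} Let $\bx=(x_1,x_2)$, with $dx_1=y\,dt$ and $dx_2=y\,dt+dW$. Here $y=\pm1$ is a hidden random constant, and the initial position is Gaussian and independent of $y$. The process $\bx_t$ is not Markovian. However, two readings of $x_1$ determine $y$, so Eq.~(\ref{eq:Overlap}) fails. The mean $\langle\cO(\bx_t)|\cF_{t'}\rangle$ is a function of the two readings, and $V=0$ for all $\cO$ and $A$.

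\section{Conclusions and outlook}

We have extended the FRR with a dynamic conjugate to partially observed systems, Eq.~(\ref{eq:Exact}), and shown that its memory term cannot vanish for all probes unless the equation of motion is closed. Within the classes considered, Markovianity under forcing is thus necessary as well as sufficient for the relation of Ref.~\cite{Sokolov}. This gives a two-sided answer to the Onsager--Machlup question, both in equilibrium and far from it. For additive noise, the measured violation also bounds the error of the best Markov model, Eq.~(\ref{eq:Distance}).

The results concern exact ensemble means. We have not determined how many trajectories are needed to resolve a signal of order $s^2$, or how measurement noise affects it. It also remains to find which non-Gaussian systems admit a converse when the force acts directly on the hidden variables.

\appendix

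\section{The entropy estimate \label{app:Entropy}}

We use the following inequality (Ref.~\cite{Lehec}, Proposition 1). If $\mathbf{W}$ is a Wiener process with respect to a filtration and $\mathbf{v}$ is adapted, then the law of $\mathbf{W}_t+\int_0^t\mathbf{v}_r\,dr$ has relative entropy at most $\frac12\int\langle|\mathbf{v}_r|^2\rangle dr$ with respect to the Wiener measure.

We apply it conditionally on $\cF_{t_1}$, with $\mathbf{v}_r=\mathbf{h}_r-\mathbf{g}(\bx_r,r)$, to
\[
\mathbf{B}_t=\mathbf{W}_t-\mathbf{W}_{t_1}+\int_{t_1}^t\mathbf{v}_r\,dr .
\]
Equation~(\ref{eq:Class1}) can be written as
\[
\bx_t=\bx_{t_1}+\int_{t_1}^t(\mathbf{f}+\sigma\mathbf{g})(\bx_r,r)\,dr+\sigma\mathbf{B}_t .
\]
The drift here is Lipschitz, so the recorded path is a fixed continuous function of $\bx_{t_1}$ and $\mathbf{B}$. This function maps the Wiener measure to $Q^{\mathbf{g}}$. Relative entropy does not increase under a map, and averaging over the past gives Eq.~(\ref{eq:KL}).

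The map is injective, since $\sigma$ has rank $m$, and so it preserves relative entropy. If $\mathbf{h}_t$ is a functional of the recorded history, then given $\cF_{t_1}$ the drift $\mathbf{v}$ is a functional of the past of $\mathbf{B}$. In that case the density of the law of $\mathbf{B}$ is $\exp(\int\mathbf{v}\cdot d\mathbf{B}-\frac12\int|\mathbf{v}|^2dr)$ (Ref.~\cite{LS}, Chap.~7). Taking the mean of its logarithm shows that Eq.~(\ref{eq:KL}) is an equality.

\section{Proof of Eq.~(\ref{eq:Overlap}) \label{app:Overlap}}

In class 3, take $\nu_s$ concentrated at $\bx_{t_0}$. The probability of a jump in the window is at most a constant times $s$, and this serves as $\epsilon_s$.

In class 1, take for $\nu_s$ the transition probability of Eq.~(\ref{eq:Class1}) with $\mathbf{h}=0$. Use Eq.~(\ref{eq:KL}) with $\mathbf{g}=0$, together with Pinsker's inequality. The mean total variation distance between $\nu_s$ and the law of $\bx_{t_0+s}$ given $\cF_{t_0}$ is then at most
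\[
\epsilon_s=\frac12\left(\int_{t_0}^{t_0+s}\langle|\mathbf{h}_r|^2\rangle\,dr\right)^{1/2}\to0 .
\]

In class 2, we iterate the device of freezing the coefficients shortly before the final time \cite{Fournier}. Let $s\le1$ and $r_k=t'-2^{-k}s$, so that $r_0=t_0$. Define
\[
\mathbf{X}_k=\bx_{r_k}+\sigma_{r_k}(\mathbf{W}_{t'}-\mathbf{W}_{r_k}).
\]
Put $\delta=2^{-k-1}s$. Given $\cF_{r_{k+1}}$, both $\mathbf{X}_k$ and $\mathbf{X}_{k+1}$ are Gaussian, with covariances $2D_{r_k}\delta$ and $2D_{r_{k+1}}\delta$. Their means differ by
\[
\mathbf{d}=\int_{r_k}^{r_{k+1}}\mathbf{b}_r\,dr+\int_{r_k}^{r_{k+1}}(\sigma_r-\sigma_{r_k})\,d\mathbf{W}_r .
\]
By Eq.~(\ref{eq:Holder}), $\langle|\mathbf{d}|^2\rangle^{1/2}\le K(\delta+\delta^{1/2+\alpha})$.

Pinsker's inequality and the formula for the relative entropy of two Gaussians bound their total variation distance by
\[
K'\left(|\mathbf{d}|\,\delta^{-1/2}+|\sigma_{r_{k+1}}-\sigma_{r_k}|\right),
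\]
where $K'$ depends only on $n$ and $D_\pm$. The mean of this expression is at most $3KK'\delta^\alpha$. By convexity, the same bound holds for the laws conditional on $\cF_{t_0}$.

These bounds are summable in $k$, so the conditional laws of $\mathbf{X}_k$ converge in mean total variation. Since $\mathbf{X}_k\to\bx_{t'}$ in mean square, the limit is the conditional law of $\bx_{t'}$. This law is therefore within a mean distance $\epsilon_s=O(s^\alpha)$ of the conditional law of $\mathbf{X}_0$, the Gaussian with mean $\bx_{t_0}$ and covariance $2D_{t_0}s$.

If $D_{t_0}$ is a function of $\bx_{t_0}$, we take this Gaussian as $\nu_s$ and obtain $c=1$. In general, its density is everywhere at least $(D_-/D_+)^{n/2}$ times that of the isotropic Gaussian with the same mean and variance $2D_-s$ per component. We then take the latter as $\nu_s$.

\section{Closed equations are Markovian \label{app:Markov}}

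Assume (a). We first show that without the force, the law of the future recorded path given $\cF_{t_1}$ depends only on $\bx_{t_1}$.

In class 1, closure means $\Sigma=0$. By Eq.~(\ref{eq:Distance}) and Pinsker's inequality, this law is a limit, in mean total variation, of laws $Q^{\mathbf{g}}$ that depend only on $\bx_{t_1}$. The limit has the same property.

In class 3, apply Eq.~(\ref{eq:Ito}) to the indicators. The probabilities of the states conditional on $\cF_{t_1}$ solve a linear master equation with bounded deterministic rates. Its solution is fixed by the initial state $\bx_{t_1}$.

In class 2, the conditional law solves the martingale problem of the closed equation started from $(\bx_{t_1},t_1)$ \cite{SV}. By assumption, this solution is unique.

Now apply a piecewise constant force. For a closed equation, Eq.~(\ref{eq:Score}) and the formulas following it show that the weight $Z_{[t_1,t_2]}$ of a time interval is a functional of the recorded path and the forcing in that interval. Weights of successive intervals multiply, and each has conditional mean one. By Bayes' rule, the forced mean of a bounded function $\phi(\bx_{t_2})$ given $\cF_{t_1}$ is
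\[
\langle\phi(\bx_{t_2})\,Z_{[t_1,t_2]}\,|\,\cF_{t_1}\rangle .
\]
By the first part, this depends only on $\bx_{t_1}$ and on the forcing between $t_1$ and $t_2$. This is statement (b).

\section{Analyticity in the window length \label{app:Analytic}}

For a finite hidden chain, let $1_{ij}$ be the indicator of the event $\bx_{t_0}=i$, $\bx_{t'}=j$. Equation~(\ref{eq:Y}) gives
\[
V_{AA}=\langle A(\bx_t)S\rangle-\sum_{i,j}\frac{\langle A(\bx_t)1_{ij}\rangle\,\langle S\,1_{ij}\rangle}{\langle1_{ij}\rangle}.
\]
For $u=s$, each mean is built from the exponential of $s$ times the rate matrix and from its derivative with respect to $F$. Each is therefore an entire function of $s$. By irreducibility, the denominators are positive for $s>0$.

For a linear Langevin system, $V$ is given by Eq.~(\ref{eq:VGauss}), with $C_t$ and $G_t$ built from matrix exponentials. The nondegenerate noise makes $1-C_sC_s^\tr$ positive definite for $s>0$. In both cases $V_{AA}(t_0,s,s)$ is real analytic for $s>0$.

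\end{document}
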